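# Gauge-Field Entropy and the Diffusion Thermopower at Even Denominator Fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the leading contribution of transverse gauge fluctuations to the diffusion thermopower of composite fermions in smooth disorder. The result is of first order in $1/N$ and holds for any ratio of the fluctuation wavelength to the mean free path $l$. For a screened interaction the contribution equals three times the gauge-field entropy per unit charge at low temperatures, and behaves as $k_Fl\,T\ln T$. It belongs to the thermoelectric coefficient, and it exceeds the conductivity correction, previously thought to dominate, by a factor of order $(k_Fl)^2/\ln k_Fl$. Large momentum transfers are shown not to cancel. They give $4/3$ of the entropy per unit charge for a screened interaction and $3/2$ for the Coulomb one. The derivation rests on the fact that, for small-angle scattering, the leading particle-hole asymmetry of the quasiclassical action is a Chern–Simons term.

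---

The diffusion thermopower of a two-dimensional electron system reflects the entropy that accompanies a moving charge. It is therefore sensitive to soft modes which leave little trace in the resistivity. The compressible states at $\nu=1/\Phi$, $\Phi=2,4,\dots$, have such modes. In the theory of Halperin, Lee and Read [1] they are the overdamped fluctuations of the gauge field coupled to composite fermions (CF).

At a primary fraction the CF see no average field, and their current obeys

$$
{\bf j}=\sigma{\bf E}-\alpha\nabla T,\qquad S=\alpha/\sigma .\tag{1}
$$

No statistical electric field is induced in an open circuit, so the measured thermopower is that of the CF [2]. We set $\hbar=k_B=1$ and display the carrier charge $e$ only in $S$ and in the Coulomb coupling.

Measurements of the diffusion thermopower [3] are usually compared with one of two limits. Without disorder, $S$ is the entropy per unit charge, as shown by Cooper, Halperin and Ruzin [4] (see also [5]). Without gauge fluctuations, a transport time $\tau\propto E^p$ gives the Mott value

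$$
S_0=\frac{\pi^2(1+p)T}{3eE_F}.\tag{2}
$$

The combined effect of disorder and gauge fluctuations was addressed by Khveshchenko [6]. He considered interference corrections, whose size relative to $S_0$ is $1/k_Fl$ times logarithms. He concluded that the nonlinearity of $S(T)$ comes mainly from the correction to $\sigma$ [7], rather than from that to $\alpha$. For ordinary Coulomb electrons at zero field, terms of this order have since been calculated by Jitu and Schwiete, following Fabrizio, Castellani and Strinati [8].

Reference [6] also pointed out a possibly larger term from virtual bosons with $ql>1$, analogous to the phonon renormalization of Reizer and Sergeev [9]. It left open whether this term cancels; see also [10]. Enhancement of the thermopower by soft bosons has been found in other models as well, through the self-energy [11] and through drag [12].

In this Letter we obtain the gauge-field contribution in closed form for all $ql$. It survives at $ql>1$. In addition, the region $ql<1$ contains a term that is absent from [6] and is parametrically larger than the interference corrections.

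We consider $N$ flavors of CF with mass $m$, Fermi momentum $k$, velocity $v$ and total density $n_e=Nk^2/4\pi$. They undergo Born scattering with an isotropic kernel $w({\bf p},{\bf p}')$, peaked at angles of order $1/k\xi\ll1$, where the correlation length $\xi$ is much smaller than $l=v\tau$. This covers both the random magnetic field of remote donors ($p=1/2$) and a smooth potential ($p=3/2$).

The scattering amplitudes are random Hermitian matrices in flavor space, with variance proportional to $1/N$. The correction of relative order $1/N$ is then given by non-crossing impurity diagrams with Gaussian gauge fluctuations, and the Hartree terms of [13] are of higher order. At $N=1$ this is the ladder and random phase approximation used in [6,7]. As in those works, we retain the transverse field, while the scalar field and the electron interaction enter through the stiffness $\chi_q\propto N$.

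Let ${\bf n}=(\cos\theta,\sin\theta)$ and ${\bf t}=\partial_\theta{\bf n}$, and let $\langle\dots\rangle$ denote the average over $\theta$. The collision operator is $L=-\partial_\theta^2/l$. For ${\bf q}\parallel\hat x$ we define

$$
R=(i{\bf q}\cdot{\bf n}+L)^{-1},\quad u=R\sin\theta,\quad
h(q)=\langle u\sin\theta\rangle=\cfrac{l/2}{1+\cfrac{(ql/2)^2}{4+\cfrac{(ql/2)^2}{9+\dots}}}.\tag{3}
$$

The transverse conductivity is $\sigma_\perp(q)=Nkh/2\pi$. It equals $\sigma=Nkl/4\pi$ at $ql\ll1$ and $Nk/2\pi q$ at $ql\gg1$. The gauge propagator and the entropy density of the gauge field are

$$
{\cal D}^R=\frac1{\chi_qq^2-i\omega\sigma_\perp(q)}=|{\cal D}|e^{i\psi},\qquad s=\langle\!\langle\psi\rangle\!\rangle,\qquad
\langle\!\langle\dots\rangle\!\rangle=\int_q\int_0^\infty\frac{d\omega}{\pi}\frac{\partial n_B}{\partial T}(\dots).\tag{4}
$$

Here $\int_q=\int d^2q/(2\pi)^2$ and $n_B(\omega)$ is the Bose function. We shall show that $S=S_0+S_g$, where

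$$
\boxed{\,S_g=\frac1{n_ee}\Big\langle\!\!\Big\langle\,\psi+\Big(2+\frac32\frac{d\ln\sigma_\perp}{d\ln q}\Big)\sin\psi\cos\psi\,\Big\rangle\!\!\Big\rangle .}\tag{5}
$$

This is the leading term in $1/N$, $1/kl$, $1/k\xi$, $q_T\xi$, $T\tau$ and $T/Dq_T^2$. Here $D=vl/2$, and the thermal momentum $q_T$ is defined by $\psi(q_T,T)=\pi/4$.

The last two conditions mean that the gauge field is slow compared with the fermions. The impurity-averaged blocks can then be evaluated with all lines at the Fermi energy. This step omits the interference terms of [6–8], which are additive and which we do not recompute.

We start from the distribution $F=1-2f=\tanh[\epsilon/2T({\bf r})]$ at constant electrochemical potential. Inelastic collisions do not change it to first order in $\nabla T$, because a scalar cannot be linear in a uniform vector. The Keldysh correction to the current has a part proportional to ${\cal D}^K$, which is linear in $F$, and a part proportional to ${\cal D}^{R,A}$, which is bilinear in $F$. Since the blocks do not depend on energy, only three integrals occur:

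$$
\begin{gathered}
\int d\epsilon\,\partial_TF_\epsilon=0,\qquad \int d\epsilon\,(F_\epsilon-F_{\epsilon-\omega})=2\omega,\\
\int d\epsilon\,F_{\epsilon-\omega}\,\partial_TF_\epsilon=\int d\epsilon\,F_\epsilon\,\partial_TF_{\epsilon-\omega}=-2\omega\,\partial_Tn_B .
\end{gathered}\tag{6}
$$

The ${\cal D}^K$ part is the current rectified from a classical field with the symmetrized spectrum $C({\bf q},\omega)$. By the first line of (6), neither the rectification coefficient nor ${\cal D}^R$ depends on $T$ or $\nabla T$. Since $L{\bf n}={\bf n}/l$, the steady current is $\sigma/n_e$ times the momentum absorbed per unit time and area:

$$
{\bf j}=\frac{\sigma}{n_e}\int_q\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,{\bf q}\,\omega\sigma_\perp\,C({\bf q},\omega).\tag{7}
$$

Terms containing $\nabla C$ are odd in $\omega$ at this order and drop out.

The noise that drives the field keeps its local equilibrium form. Indeed, by the second line of (6), $\nabla T$ enters the two lines of the polarization loop with equal weights. The correction to the noise is therefore a real symmetric kernel, and its Wigner symbol is even in ${\bf q}$. Isotropy requires a scalar linear in $\nabla T$ to be odd in ${\bf q}$, so the correction vanishes. Expanding ${\cal D}^R\circ\Pi^K\circ{\cal D}^A$ to first order in gradients, we find

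$$
C={\rm Im}\,{\cal D}^R\,\big(1+\partial_{\bf q}\psi\cdot\nabla\big)\coth\frac{\omega}{2T({\bf r})}.\tag{8}
$$

We insert (8) in (7), use $\omega\sigma_\perp{\rm Im}\,{\cal D}^R=\sin^2\psi$, and integrate by parts in $q$. This gives the drag term

$$
\frac{\alpha_{\rm drag}}{\sigma}=-\frac1{n_e}\langle\!\langle\sin^2\psi\;q\partial_q\psi\rangle\!\rangle=\frac1{n_e}\langle\!\langle\psi-\sin\psi\cos\psi\rangle\!\rangle .\tag{9}
$$

In the bilinear part, the weight supplied by (6) is even in $\omega$, so only ${\rm Re}\,{\cal D}^R$ contributes. The diagrams are then the Fock diagrams of a static real interaction. A fermion of energy $\epsilon$ feels the Hermitian perturbation

$$
\delta H(\epsilon)=-\frac12\int d\omega\,F_{\epsilon-\omega}\int_q{\rm Re}\,{\cal D}^R\;V_{\bf q}\,\delta(E_F-H)\,V_{\bf q}^\dagger ,\tag{10}
$$

where $H$ includes the disorder and $V_{\bf q}$ is the transverse current operator.

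The exchange energy is invariant under a simultaneous boost of both lines and both vertices. The physical current, including its diamagnetic part, is therefore the sum over $\epsilon$ of the currents defined with the full velocity $i[H+\delta H,{\bf r}]$. A gradient of $F$ inside (10) merely makes the Hamiltonian inhomogeneous, which produces no transport current. Consequently

$$
\alpha_{\rm ex}=\int d\epsilon\;\delta\sigma(\epsilon)\,\partial_Tf ,\tag{11}
$$

where $\delta\sigma(\epsilon)$ is the change of the Kubo conductivity caused by (10).

It remains to find $\delta\sigma$ for $\delta H=\lambda V_{\bf q}\delta(E_F-H)V_{\bf q}^\dagger$, averaged over the direction of ${\bf q}$. This quantity vanishes in the usual quasiclassical theory, so we need the next order in $1/k$.

To this end we introduce, per flavor and unit area, the disorder average

$$
W[{\cal A}]=\overline{{\rm Tr}\ln\big(E_F+i0\Lambda-H[{\cal A}]\big)}.
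$$

Here ${\cal A}({\bf r})$ is a static matrix vector potential, and $\Lambda={\rm diag}(\pm1)$ distinguishes retarded and advanced lines. In the non-crossing approximation, $W$ is the stationary value of ${\rm Tr}\ln(G_0^{-1}-\Sigma)+\frac12{\rm Tr}\,\Sigma w^{-1}\Sigma$. We use gauge-covariant Wigner symbols, so that $w$ depends on kinetic momenta.

At leading order the dispersion is linear and $w$ depends only on the scattering angle. With $M=-\Sigma/v$, the stationary point obeys the Eilenberger equation of the ballistic sigma model [14]:

$$
i\partial_ng+[{\cal A}_n+M,g]=0,\qquad M=\frac i2\Big(c_0g+\frac{\partial_\theta^2g}{l}\Big),\qquad g=U\Lambda U^{-1}.\tag{12}
$$

The subscripts $n$ and $t$ denote components along ${\bf n}$ and ${\bf t}$. The total scattering rate $vc_0$ will drop out. We write $W=W_0+W_1$. By stationarity, $W_1$ is the correction of relative order $1/k$ to the functional, evaluated on the solution of (12).

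The radial dependence of $w$ and the curvature of the dispersion do not contribute to $W_1$. They couple, respectively, to the first radial moment of $G$ and to the trace of the second moment. By the Dyson equation these are proportional to $\{M,g\}$ and ${\rm Tr}\,gM^2$, up to constants. Both corrections are thus traces of three angular convolutions of $g$.

We expand these convolutions in the scattering angle. A term with two undifferentiated factors $g$ reduces to $\partial_\theta^j{\rm Tr}\,g$ and is constant. The only other term through fourth order is ${\rm Tr}\,g(\partial_\theta^2g)^2$. It vanishes, because $\partial_\theta^2g=-g(\partial_\theta g)^2+Z$, where both $Z$ and $\partial_\theta g$ anticommute with $g$. The sixth-order remainder is smaller than the terms kept below by $(k\xi)^{-2}$. This is why $p$ does not appear in (5).

The remaining correction comes from the curvature of the Fermi circle. The Weyl symbol of $G^{-1}/v$ is $k-|{\bf p}|+K+K_1/k$, with

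$$
K={\cal A}_n+M,\qquad K_1=-\tfrac12\big({\cal A}_t^2+\{{\cal A}_t,\partial_\theta M\}\big).
$$

The term $K_1$ arises from expanding $|{\bf p}-{\cal A}|$ and $M({\bf p}-{\cal A})$. For symbols independent of $|{\bf p}|$, the Moyal product is $ab+\frac i{2k}[a,b]_P$, where $[a,b]_P=\partial_ta\,\partial_\theta b-\partial_\theta a\,\partial_tb$. Conjugation by $U$ replaces $K$ and $K_1$ with

$$
\tilde K=U^{-1}(K+i\partial_n)U,\qquad \tilde K_1=U^{-1}\Big(K_1U+\tfrac i2[K,U]_P-\tfrac i2[U,\tilde K]_P\Big).\tag{13}
$$

By (12), $\tilde K$ commutes with $\Lambda$. The off-diagonal blocks of $\tilde K_1$ matter only at the next order. Within each block all poles lie on one side of the real axis, so gradient corrections drop out of the radial integral. The part of this integral that is odd in $\Lambda$ equals $-i\pi\Lambda(k+\tilde K+\tilde K_1/k)^2/2$. The even part is a local polynomial in $M$ and ${\cal A}$ that only renormalizes the parameters. Hence

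$$
W_1=-\tfrac i2\langle I\rangle,\qquad I={\rm Tr}\,\Lambda\big(\tfrac12\tilde K^2+\tilde K_1\big),\tag{14}
$$

where a spatial average is implied from now on.

Let $\Omega_\mu=U^{-1}\partial_\mu U=B_\mu+X_\mu$ be the decomposition into block-diagonal ($d$) and off-diagonal ($o$) parts, and let $\kappa=U^{-1}KU$. Then $\tilde K=\kappa^d+iB_n$ and $\kappa^o=-iX_n$. We use $\doteq$ for equality up to total derivatives. Since $[\partial_\theta,\partial_t]=-\partial_n$, the two brackets in (13) give

$$
\begin{aligned}
\tfrac i2{\rm Tr}\,\Lambda U^{-1}[K,U]_P&\doteq\tfrac i2{\rm Tr}\,\kappa\,(-\Omega_n\Lambda+\Omega_\theta\Lambda\Omega_t-\Omega_t\Lambda\Omega_\theta)\\
&=\tfrac i2{\rm Tr}\,\Lambda\kappa^d\big(-B_n+[B_\theta,B_t]-[X_\theta,X_t]\big)\\
&\quad+\tfrac12{\rm Tr}\,\Lambda\big(B_\theta[X_t,X_n]+B_t[X_n,X_\theta]\big),\\
-\tfrac i2{\rm Tr}\,\Lambda U^{-1}[U,\tilde K]_P&\doteq\tfrac i2{\rm Tr}\,\Lambda\tilde K(\partial_\theta B_t-\partial_tB_\theta)\\
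&=-\tfrac i2{\rm Tr}\,\Lambda\tilde K\big(B_n+[B_\theta,B_t]+[X_\theta,X_t]\big).
\end{aligned}\tag{15}
$$

Denote by ${\cal C}(B)$ the $(n,\theta,t)$ component of the three-form ${\rm Tr}\,\Lambda(B\wedge dB+\frac23B\wedge B\wedge B)$. The identity $dB=-B\wedge B-X\wedge X$ gives

$$
{\cal C}(B)=-{\rm Tr}\,\Lambda\big(B_n[B_\theta,B_t]+B_n[X_\theta,X_t]+B_\theta[X_t,X_n]+B_t[X_n,X_\theta]\big).
$$

Adding the terms in (14), we obtain

$$
I\doteq-\tfrac12{\cal C}(B)+{\rm Tr}\,\Lambda\big(\tfrac12(\kappa^d)^2-i\kappa^d[X_\theta,X_t]\big)+{\rm Tr}\,gK_1 .\tag{16}
$$

To make gauge invariance explicit, set $\gamma=U^{-1}{\cal A}U$, $Y=U^{-1}MU$ and $\hat B=B-i\gamma^d$. Because ${\cal A}$ has no $\theta$ component and does not depend on $\theta$,

$$
\begin{aligned}
{\cal C}(\hat B)&\doteq{\cal C}(B)+{\rm Tr}\,\Lambda\big(2i\gamma_n^d[X_\theta,X_t]+2i\gamma_t^d[X_n,X_\theta]+\gamma_n^d[X_\theta,\gamma_t^o]-\gamma_t^d[X_\theta,\gamma_n^o]\big),\\
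{\rm Tr}\,gK_1&\doteq-{\rm Tr}\,\Lambda\big(\tfrac12(\gamma_t^d)^2+Y^d\gamma_n^d+Y^d[X_\theta,\gamma_t^o]+\gamma_t^d[X_\theta,Y^o]\big),\\
0&\doteq\partial_\theta{\rm Tr}\,\Lambda\gamma_n^d\gamma_t^d={\rm Tr}\,\Lambda\big((\gamma_t^d)^2-(\gamma_n^d)^2-\gamma_t^d[X_\theta,\gamma_n^o]-\gamma_n^d[X_\theta,\gamma_t^o]\big).
\end{aligned}\tag{17}
$$

With $\kappa=\gamma_n+Y$ and $X_n=i(\gamma_n^o+Y^o)$, these relations reduce (16) to

$$
I\doteq-\tfrac12{\cal C}(\hat B)+{\rm Tr}\,\Lambda\big(\tfrac12(Y^d)^2-iY^d[X_\theta,X_t-i\gamma_t^o]\big).
$$

According to (12), $Y^d=\frac i2\Lambda(c_0+4X_\theta^2/l)$. The last trace is therefore constant, since ${\rm Tr}\,\Lambda X_\theta^{2j}=0$ for $j\geq1$ and ${\rm Tr}\,X_\theta^{2j}[X_\theta,\,\cdot\,]=0$. We arrive at

$$
W_1=\tfrac i4\langle{\cal C}(\hat B)\rangle .\tag{18}
$$

This is a Chern–Simons action on the space $(x,\theta,y)$. A term of similar form occurs in real space for three-dimensional Weyl metals [15]. Equation (18) plays the role of the asymmetric terms that Schwiete derived for the diffusive model with point impurities [8], but it holds at all $ql$.

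We now write $U=e^{\Xi}$, where $\Xi$ has the off-diagonal blocks $\varphi$ (retarded–advanced) and $\bar\varphi$ (advanced–retarded). Up to cubic terms, (12) becomes

$$
(\nabla_n+L)\varphi=i{\cal A}_n^{RA},\qquad(-\nabla_n+L)\bar\varphi=-i{\cal A}_n^{AR},\tag{19}
$$

with $\nabla=\partial-i[{\cal A}^d,\,\cdot\,]$. Through fourth order in the fields,

$$
{\cal C}\doteq2i\,{\rm Tr}\,\Lambda\beta_\theta\,b+{\rm Tr}\,\Lambda(\beta\wedge d\beta)_{n\theta t},\qquad\beta=-\tfrac12[\Xi,d\Xi]+i[\Xi,{\cal A}^o],\tag{20}
$$

where $b$ is the field strength of ${\cal A}^d$.

As a check, take a uniform $b$ acting on both blocks. Then (18) adds $-b\langle\bar\varphi\,\partial_\theta\varphi\rangle$ to the quadratic action $k\langle\bar\varphi(\partial_n+L)\varphi\rangle$. This is the Lorentz force with the correct coefficient.

To find $\delta\sigma$ we take $\Lambda={\rm diag}(1,-1,-1)$. Indices 1 and 2 label the retarded and advanced lines of the Kubo formula. Index 3 labels the inner line of $\delta H$, chosen advanced. A uniform real field ${\cal A}^{12}={\cal A}^{21}=A$ along the axis $i$ gives $W=-2\pi A^2\sigma/N$, which is the Kubo–Greenwood formula. Minimal substitution of this field in $\delta H$ amounts to the contraction rule

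$$
{\cal A}^{J3}({\bf r})\,{\cal A}^{3J'}({\bf r}')\to\big[e^{iA\hat\tau_1(r-r')_i}\big]_{JJ'}\;\hat\varepsilon\,\hat\varepsilon\,e^{i{\bf q}\cdot({\bf r}-{\bf r}')},\qquad J,J'=1,2.\tag{21}
$$

Here $\hat\tau_1$ is the Pauli matrix and $\hat\varepsilon\perp{\bf q}$ is the polarization.

Let $W^{(4)}$ be the term of order $A^2$ with one such contraction. A retarded inner line gives its complex conjugate. Since $\delta(E_F-H)=(G^A-G^R)/2\pi i$,

$$
-2\pi A^2\,\delta\sigma/N=\frac\lambda\pi\,{\rm Im}\,W^{(4)}.\tag{22}
$$

Equation (12) has real coefficients when written in terms of $i{\cal A}$, and so does the rule (21) after averaging over the direction of ${\bf q}$. Thus $W_0$ contributes only to ${\rm Re}\,W^{(4)}$, and ${\rm Im}\,W^{(4)}=\langle{\cal C}\rangle/4$.

We fix ${\bf q}\parallel\hat x$ and $\hat\varepsilon=\hat y$, and average over $i=x,y$. The operator $R$ is symmetric, and $L1=0$, $L{\bf n}={\bf n}/l$. These facts give

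$$
R\cos\theta=\frac1{iq},\qquad iq\langle u\sin\theta\cos\theta\rangle=\frac12-\frac hl,\qquad iq\langle u^2\cos\theta\rangle=-qh'.\tag{23}
$$

The solution of (19) is $\varphi_2=-\bar\varphi_2=ilAn_i$ and $\varphi_3=iR({\cal A}_n^{13}-\varphi_2{\cal A}_n^{23})$, with an analogous expression for $\bar\varphi_3$.

The first term of (20) is $2i\langle\partial_\theta\varphi_2\,b^{23}\bar\varphi_3-\varphi_3b^{32}\partial_\theta\bar\varphi_2\rangle$. The commutator part of $b$ multiplies $\langle\partial_\theta\varphi_2\,\bar\varphi_2\rangle=0$ and does not contribute. The two summands are equal by transposition, and the second is $-2lA\langle t_ib^{32}\varphi_3\rangle$. It has two pieces.

In the piece containing ${\cal A}^{13}$, the rule (21) acts as $A\,\partial/\partial q_i$ at fixed $\hat\varepsilon$. Using $\langle t_iR\,{\bf n}\cdot\hat\varepsilon\rangle=-h\,\hat q_i(\hat q\times\hat\varepsilon)$, we get

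$$
lA^2\sum_i\partial_{q_i}\big[hq_i(\hat q\times\hat\varepsilon)^2\big]=lA^2(2h+qh').
$$

By (23), the piece containing ${\cal A}^{23}$ is

$$
il^2A^2q\sum_i\langle t_iR\,n_i\sin\theta\rangle=lA^2h.
$$

The first term of (20) therefore equals

$$
{\cal C}_1=2lA^2(3h+qh').\tag{24}
$$

In the second term of (20) it suffices to use $\varphi_3=iue^{iqx}$ and $\bar\varphi_3=-iue^{-iqx}$. For $J,J'=2,3$ we define the one-forms

$$
\beta_{JJ'}=\tfrac12\big(d\varphi_J\,\bar\varphi_{J'}-\varphi_J\,d\bar\varphi_{J'}\big)+i\big(\varphi_J{\cal A}^{J'1}-{\cal A}^{1J}\bar\varphi_{J'}\big).
$$

The retarded block of $\beta$ is the trace of this matrix, and the advanced block is minus its transpose. Hence

$$
{\rm Tr}\,\Lambda\,\beta\wedge d\beta\doteq2\beta_{33}\wedge d\beta_{22}-2\beta_{23}\wedge d\beta_{32}.
$$

We have $\beta_{22}=-2lA^2n_i\,dr_i$ (no summation), and the $n$ component of $\beta_{33}$ is $iqu^2\cos\theta-2u\sin\theta$. The first product then gives

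$$
{\cal C}_2=-2lA^2\langle iqu^2\cos\theta-2u\sin\theta\rangle=2lA^2(2h+qh').\tag{25}
$$

Up to exact forms, $\beta_{32}=-AP_+$ and $\beta_{23}=AP_-$, where

$$
P_\pm=e^{\pm iqx}\big[u\,(lt_i\,d\theta\pm dr_i)\pm ln_i\,dy\big].
$$

With the orientation $dx\wedge d\theta\wedge dy$, Eq. (23) yields

$$
\langle P_-\wedge dP_+\rangle=
\begin{cases}
l\langle u\sin\theta+\cos\theta\,\partial_\theta u\rangle+2iql^2\langle u\sin\theta\cos\theta\rangle=l^2,& i=x,\\[2pt]
-2iql\langle u\cos\theta\,(u+l\sin\theta)\rangle=2l(h+qh')-l^2,& i=y.
\end{cases}
$$

Averaging over $i$, we find

$$
{\cal C}_3=2lA^2(h+qh').\tag{26}
$$

The sum of (24)–(26) is $\langle{\cal C}\rangle=6lA^2(2h+qh')$, and (22) gives

$$
\frac{\delta\sigma}{\sigma}=-\frac{3\lambda}{\pi k}\,(2h+qh').\tag{27}
$$

This result passes two tests. For a longitudinal polarization all three contributions vanish, as gauge invariance demands. At $ql\gg1$, where $h=1/q$, it becomes $3\delta k/k$, with $\delta k=-\lambda h/\pi$ the mean shift of the Fermi momentum produced by $\delta H$. This is the expected answer, because $\sigma\propto k^3$ when the momentum diffusion per unit length is held fixed.

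We now substitute (27) in (10) and (11), and use (6) together with $\omega\sigma_\perp{\rm Re}\,{\cal D}^R=\sin\psi\cos\psi$:

$$
\frac{\alpha_{\rm ex}}{\sigma}=\frac{3}{2n_e}\Big\langle\!\!\Big\langle\Big(2+\frac{d\ln\sigma_\perp}{d\ln q}\Big)\sin\psi\cos\psi\Big\rangle\!\!\Big\rangle .\tag{28}
$$

The function $\delta\sigma(\epsilon)$ is odd, so it leaves the measured conductivity unchanged. Adding (9) and (28) gives (5). Since $S_g$ has no counterpart in the measured $\sigma$, it violates the Mott relation.

We next evaluate (5), setting $N=1$. For a screened interaction $\chi_q=\chi$ is constant, and $q_Tl\sim1$ at $T_0=\chi/\sigma l^2$. At $T\ll T_0$ the integrand is $\psi+2\sin\psi\cos\psi\simeq3\sigma\omega/\chi q^2$ throughout the range $q_T\ll q\ll1/l$. With logarithmic accuracy,

$$
S_g=\frac{3s}{n_ee}=\frac{\sigma T}{4n_ee\chi}\ln\frac{T_0}{T},\qquad
\frac{S_g}{S_0}=\frac{3kl}{8\pi^2(1+p)\,m\chi}\ln\frac{T_0}{T}.\tag{29}
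$$

In the same regime, the conductivity correction found by Mirlin and Wölfle [7] is

$$
\frac{\Delta\sigma}{\sigma}=\frac{2}{\pi kl}\ln Q\,\ln T\tau,\qquad Q=\frac{\sigma D}{\chi}=\frac{(kl)^2}{8\pi m\chi}.
$$

The logarithmic slope of $S/T$ due to (29) exceeds the one due to $\Delta\sigma$ by the factor

$$
\frac{3Q}{2(1+p)\ln Q}.\tag{30}
$$

For $Q\gg1$, the $T\ln T$ term in the thermopower thus comes from the thermoelectric coefficient. This reverses the conclusion of [6].

At $T\gg T_0$ we have $\psi=\arctan(k\omega/2\pi\chi q^3)$ and $\int_q\psi=\frac14(k\omega/2\pi\chi)^{2/3}$. The integrand of (5) is $\psi+\frac12\sin\psi\cos\psi$, and $\sin\psi\cos\psi=\omega\partial_\omega\psi$. Therefore

$$
S_g=\frac{4s}{3n_ee}=\frac{\Gamma(8/3)\,\zeta(5/3)}{3\pi n_ee}\Big(\frac{kT}{2\pi\chi}\Big)^{2/3}.\tag{31}
$$

Exchange supplies three quarters of this value and drag supplies one quarter. The two have the same sign, so the large-momentum term anticipated in [6] does not cancel.

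For the unscreened Coulomb interaction $\chi_qq^2=cq$, where $c=e^2/2\pi\Phi^2\varepsilon_0$ and $\varepsilon_0$ is the dielectric constant. The crossover now lies at $T_0=c/\sigma l$. Momenta above $1/\xi$ add only a constant to $S/T$. At $T\gg T_0$,

$$
S_g=\frac{3s}{2n_ee}=\frac{kT}{16\pi c\,n_ee}\ln\frac{c}{k\xi^2T}.\tag{32}
$$

Below $T_0$ the logarithm saturates. The next term follows by subtracting from the integrand its part linear in $x=\sigma\omega/cq$ and using

$$
\int_0^\infty\frac{dx}{x^3}\Big[\arctan x+\frac{2x}{1+x^2}-3x\Big]=-\frac{5\pi}{4}.
$$

For $c^2/\sigma^2D\ll T\ll T_0$ this gives

$$
S_g=\frac1{n_ee}\Big[\frac{kT}{8\pi c}\Big(\ln\frac l\xi+O(1)\Big)-\frac{15\zeta(3)}{4\pi}\Big(\frac{\sigma T}{c}\Big)^2\Big].\tag{33}
$$

At still lower temperatures the Coulomb $S_g/T$ is essentially constant, and the interference logarithms take over the temperature dependence.

For an estimate we use $p=1/2$ and the parameters adopted by Mirlin and Wölfle for $\nu=1/2$: $kl=50$, $e^2m/\varepsilon_0k=10$, and a screening length $10/k$. Then $Q=25$. Equation (29) gives $S_g/S_0\simeq0.3\ln(T_0/T)$, a slope about eight times that due to $\Delta\sigma$. Without screening, (32) changes $S/T$ by about $6\%$ per factor $2.7$ in temperature.

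These numbers are only indicative, since at $N=1$ no small parameter excludes higher-order terms. We have also not treated a finite effective field or the Nernst coefficient.

In conclusion, we have expressed the leading gauge-field contribution to the CF diffusion thermopower through the nonlocal conductivity and the gauge stiffness, for arbitrary $ql$. In units of the gauge entropy per charge it equals $3$ in the screened diffusive regime, $4/3$ in the screened ballistic regime, and $3/2$ in the Coulomb ballistic regime. These numbers do not depend on $p$. They therefore follow neither from the clean-limit relation [4] nor, in general, from inserting a renormalized mass in the Mott formula. In a gated sample the resulting $T\ln T$ term grows in proportion to the mean free path, whereas the interference terms decrease with it, which offers a way to separate the two experimentally.

---

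**References**

[1] B. I. Halperin, P. A. Lee, and N. Read, Phys. Rev. B **47**, 7312 (1993).

[2] A. C. Potter, M. Serbyn, and A. Vishwanath, Phys. Rev. X **6**, 031026 (2016); C. Wang, N. R. Cooper, B. I. Halperin, and A. Stern, Phys. Rev. X **7**, 031029 (2017).

[3] X. Ying, V. Bayot, M. B. Santos, and M. Shayegan, Phys. Rev. B **50**, 4969 (1994); W. E. Chickering, J. P. Eisenstein, L. N. Pfeiffer, and K. W. West, arXiv:1003.1533.

[4] N. R. Cooper, B. I. Halperin, and I. M. Ruzin, Phys. Rev. B **55**, 2344 (1997).

[5] D. N. Sheng and L. Fu, arXiv:1910.04177.

[6] D. V. Khveshchenko, *Diffusion Thermopower at Even Denominator Fractions*, cond-mat/9606161.

[7] D. V. Khveshchenko, Phys. Rev. Lett. **77**, 362 (1996); A. D. Mirlin and P. Wölfle, cond-mat/9608003.

[8] M. Fabrizio, C. Castellani, and G. Strinati, Phys. Rev. B **43**, 11088 (1991); G. Schwiete, Phys. Rev. B **103**, 125422 (2021); Z. I. Jitu and G. Schwiete, arXiv:2209.03995 and arXiv:2411.01072.

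[9] M. Yu. Reizer and A. V. Sergeev, Sov. Phys. JETP **66**, 1250 (1987).

[10] *Non Fermi liquid renormalization of the conductivity of fermions coupled to gauge fields*, cond-mat/9609174.

[11] I. Paul and G. Kotliar, Phys. Rev. B **64**, 184414 (2001).

[12] G. Mirarchi, G. Seibold, M. Grilli, and S. Caprara, arXiv:2607.02449.

[13] T. Ludwig, I. V. Gornyi, A. D. Mirlin, and P. Wölfle, arXiv:0804.2215.

[14] B. A. Muzykantskii and D. E. Khmelnitskii, cond-mat/9506093; K. B. Efetov and V. R. Kogan, cond-mat/0307424.

[15] A. Altland and D. Bagrets, arXiv:1511.01876.
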